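\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\setlist[enumerate,1]{label=\textup{(\alph*)},leftmargin=2.2em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\yp}{\mathsf y_p}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\NC}{NC}

\begin{document}

\title[Exact violation constants for arbitrary states]{How far a state fails Gardner's inequality:\\ exact violation constants via the contrast distribution}
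\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abed, Nikolaeva and Novikov proved that a state on $M_n$ whose density has Michelson contrast $\delta$ violates Gardner's inequality $|\varphi(X)|\le\varphi(|X|)$ by at most the factor $(1-\delta^2\eta^2)^{-1/2}$ when $|X|$ has contrast $\eta$. We determine the best factor itself, for every state on every unital C$^*$-algebra and every $\eta$. It is given by one scalar condition on a probability measure on $[0,1]$, the contrast distribution of the state. The matrix bound extends to all states, and for $\eta<1$ it is the best factor only if this measure is a point mass. We also prove the constants that these authors conjectured for Young's inequality (all $1<p\le2$) and for the Araki--Lieb--Thirring inequality. For the spectral geometric mean we find the sharp bound in every dimension, and we show that the weighted monotonicity fails by $\delta^8/4096$ to leading order.
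\end{abstract}

\maketitle

\section{Introduction}

\subsection{The question}
By a theorem of Gardner~\cite{Gar}, the states $\varphi$ on a C$^*$-algebra that satisfy $|\varphi(X)|\le\varphi(|X|)$ for all $X$ are exactly the tracial ones. Abed, Nikolaeva and Novikov~\cite{ANN} measured the failure of this inequality by the Michelson contrast, which is $(M-m)/(M+m)$ for a positive operator with extreme spectral values $m\le M$. Up to positive factors, the elements of a unital C$^*$-algebra $\cA$ whose modulus has contrast at most $\eta\in(0,1]$ form the set
\[
\cX_\eta=\{X\in\cA:\ 1-\eta\le|X|\le1+\eta\}.
\]
Let $\Gamma_\eta(\varphi)\in[1,\infty]$ be the best constant $c$ in $|\varphi(X)|\le c\,\varphi(|X|)$ on $\cX_\eta$. Theorem~A of~\cite{ANN}, where $\eta$ is written $\delta'$, states that
\begin{equation}\label{eq:old}
\Gamma_\eta(\varphi)\le(1-\delta^2\eta^2)^{-1/2}
\end{equation}
for $\varphi=\Tr(\rho\,\cdot\,)$ on $M_n$ with $\rho$ of contrast $\delta$, and that some density gives equality when $n$ is even.

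Two things remain to be done. The bound is proved for matrices only, and its extension even to finite von Neumann algebras is posed as a problem in~\cite[Sect.~11.2, (9)]{ANN}. Moreover, it describes the worst density of a given contrast, and not the constant of a given state. We compute $\Gamma_\eta(\varphi)$ with no hypothesis on $\cA$, $\varphi$ or $\eta$.

\subsection{The contrast distribution}
For $0\le s\le1$ put
\begin{equation}\label{eq:h}
h_\varphi(s)=\sup_{\|x\|\le1}\bigl\{(1-s)\varphi(xx^*)-(1+s)\varphi(x^*x)\bigr\}.
\end{equation}
We show in Proposition~\ref{prop:nu} that $h_\varphi(s)=\int(t-s)_+\,d\nu_\varphi(t)$ for a unique probability measure $\nu_\varphi$ on $[0,1]$, which we call the \emph{contrast distribution} of $\varphi$. Write $\ee_t$ for the unit mass at $t$. On $M_n$, for a density with eigenvalues $r_1\ge\dots\ge r_n$ and trace one,
\begin{equation}\label{eq:numat}
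\nu_\varphi=\sum_{i\le n/2}(r_i+r_{n+1-i})\,\ee_{t_i}+\bigl[r_{(n+1)/2}\,\ee_0\bigr],\qquad t_i=\frac{r_i-r_{n+1-i}}{r_i+r_{n+1-i}},
\end{equation}
where the bracket occurs for odd $n$ only. Tracial states have $\nu_\varphi=\ee_0$, and states on a properly infinite von Neumann algebra have $\nu_\varphi=\ee_1$. We set
\[
\delta=\delta_\varphi=\max\operatorname{supp}\nu_\varphi,\qquad \kappa=\kappa_\varphi=\frac{1+\delta}{1-\delta}\in[1,\infty].
\]
On $M_n$ these are the contrast and the condition number of the density. On a finite von Neumann algebra they are the noncentrality and the central condition number used in~\cite{ANN}.

\subsection{Gardner's inequality for an arbitrary state}

\begin{thmA}
Let $\varphi$ be a state on a unital C$^*$-algebra, let $0<\eta\le1$, and let $v$ be the least number in $[0,\eta]$ such that
\begin{equation}\label{eq:main}
\int\bigl(\eta^2t^2-2\eta v+v^2\bigr)_+\,d\nu_\varphi(t)\le2v(1-\eta).
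\end{equation}
Then
\[
\Gamma_\eta(\varphi)=\frac1{1-v},
\]
and this is also the best constant $c$ in $\varphi(|X+Y|)\le c\,(\varphi(|X|)+\varphi(|Y|))$ for $X,Y\in\cX_\eta$. In particular \eqref{eq:old} holds for every state, with $\delta=\delta_\varphi$. It is an equality if and only if $\eta=1$ or $\nu_\varphi$ is a point mass.
\end{thmA}

The theorem is new already for matrices. If $\eta<1$, a non-scalar invertible density reaches \eqref{eq:old} only when it has two eigenvalues of equal multiplicity. For $\rho$ proportional to $\diag(\kappa,1,\dots,1)$ the constant tends to $1$ as $n\to\infty$, while the right side of \eqref{eq:old} does not change (Remark~\ref{rem:two}). The top of the support of $\nu_\varphi$ governs the case $\eta=1$, whereas $\Gamma_\eta=1+\frac12\eta^2\int t^2\,d\nu_\varphi+o(\eta^2)$ as $\eta\to0$.

\subsection{The catalogue}
The second main result of~\cite{ANN} is a catalogue of violation constants, whose item numbers we keep. We sharpen the three entries that \cite[Theorem~B(d)]{ANN} leaves as bounds, and prove \cite[Conjecture~5.24]{ANN} on Young's inequality. Put
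\[
G=\frac{1+\kappa}{2\sqrt\kappa},\qquad
\yp(\kappa)=\max_{x>0}\,(1+\kappa)\kappa^{1/p}\,x\,(1+x^2)^{\frac1p-\frac12}(x^2+\kappa^2)^{-\frac1p-\frac12},
\]
and let $A\natural B=X^{1/2}AX^{1/2}$, where $X>0$ solves $XAX=B$, be the spectral geometric mean.

\begin{thmB}
Let $\varphi$ be a state on a unital C$^*$-algebra with $\kappa=\kappa_\varphi<\infty$. The best constants $c$ in the following inequalities for positive $A,B$ are as stated.
\begin{enumerate}
\item $\varphi(|AB|)\le c\,\varphi(A^p)^{1/p}\varphi(B^q)^{1/q}$, where $1<p\le2$ and $\frac1p+\frac1q=1$: $c=\yp(\kappa)$.
\item $\varphi((B^{1/2}AB^{1/2})^2)\le c\,\varphi(BA^2B)$: $c=G^2$.
\item $\varphi(A\natural B)\le c\sqrt{\varphi(A)\varphi(B)}$ for invertible $A,B$: $G\le c\le(\sqrt{2\kappa+2}-\sqrt\kappa)^2$. The lower value is the constant on $M_2$. The upper value is the constant for densities proportional to $\diag(\kappa,1,\dots,1)$ on $M_n$, $n\ge3$, and for normal states on II$_1$ factors.
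\item $\varphi(A^4)\le c\,\varphi(AB^2A)$ for $A\le B$: $c=1+\frac{\delta^8}{4096}(1+O(\delta))$ as $\delta\to0$, uniformly in the algebra and the state.
\end{enumerate}
\end{thmB}

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
item & inequality & upper bound in \cite{ANN} & this paper\\
\midrule
1, 2 & Gardner, triangle; two contrasts & \eqref{eq:old}, on $M_n$ & exact for every state\\
30 & Young, $1<p\le2$ & $\kappa^{1/p}$ & $\yp(\kappa)$, exact\\
7 & Araki--Lieb--Thirring & $\kappa$ & $G^2$, exact\\
6 & spectral geometric mean & $\kappa$ & $(\sqrt{2\kappa+2}-\sqrt\kappa)^2$, sharp for $n\ge3$\\
25 & weighted monotonicity & $\kappa$ & $1+\frac{\delta^8}{4096}(1+O(\delta))$\\
\bottomrule
\end{tabular}
\caption{Old and new bounds for the violation constants.}
\end{table}

Together with Proposition~\ref{prop:rest}, this proves four of the five assertions of \cite[Conjecture~11.1]{ANN}. The fifth, the exact value for item~25, is obtained here only to leading order.

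\subsection{What is new and what is classical}
The problems, the reduction to moduli with two spectral values and the $2\times2$ trace-norm formula behind Lemma~\ref{lem:two} come from~\cite{ANN}. So do all lower bounds in Theorem~B, except the three-dimensional example in~(c). The new step in Theorem~A is a Murray--von Neumann comparison between the high and the low spectral projections of $(1-v)\re X-|X|$. It is modelled on the subspace-intersection proof of Weyl's eigenvalue inequalities, and needs neither a trace nor a density. The upper bounds in Theorem~B are new. Their ingredients are classical: Lyapunov equations, Sylvester's law of inertia and the inequalities recalled in Section~\ref{sec:setting}.

\subsection{Organisation}
Earlier work is discussed in Section~\ref{sec:related}, and the tools are collected in Section~\ref{sec:setting}. Section~\ref{sec:nu} constructs $\nu_\varphi$. Theorems~A and~B are proved in Sections~\ref{sec:gardner} and~\ref{sec:cat}, and Section~\ref{sec:open} lists what remains open.

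\section{Related work}\label{sec:related}

\paragraph{Characterisations of the trace.} Each inequality above, with $c=1$, singles out traces. See~\cite{STS} for the triangle inequality, \cite{BT} for Young's, \cite{Bik} for that of Araki--Lieb--Thirring, \cite{BDLM} for the spectral geometric mean and \cite{HT} for the weighted monotonicity. The study of the best constants was begun in~\cite{ANN}, the work closest to ours. The preprint~\cite{NN} develops contrasts attached to other norms and to traces.

\paragraph{Reverse inequalities.} On $M_n$, the case $\eta=1$ of Theorem~A is contained in Bourin's reverse inequalities of Kantorovich type~\cite{Bou}; see \cite[Remark~5.2]{ANN}. For finite von Neumann algebras and bounded invertible densities it is \cite[Theorem~5.1]{ANN}. In that case only the ends of the spectrum matter.

\paragraph{Pairing of eigenvalues.} The coupling of the $i$-th largest with the $i$-th smallest eigenvalue in \eqref{eq:numat} is familiar from the inequality of Bloomfield and Watson~\cite{BW} and from the commutator bounds of Massey, Stojanoff and Zarate~\cite{MSZ}. The sum $\int t^2\,d\nu_\varphi$ occurs in the maximal quantum Fisher information of Fiderer, Fra\"isse and Braun~\cite{FFB}. Our proofs do not use these results.

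\section{Setting and tools}\label{sec:setting}

\subsection{Passing to a von Neumann algebra}
Let $\cM\subset B(\cH)$ be the von Neumann algebra generated by the GNS representation of $\varphi$. The state extends normally to $\cM$, with central support $1$. By Kaplansky's density theorem, contractions, unitaries and self-adjoint elements with spectrum in a given interval are bounded strong$^*$ limits of images of elements of $\cA$ of the same kind. Hence $h_\varphi$ and the constants of Theorem~B are the same for $\cA$ and for $\cM$. For Theorem~A we prove the upper bound in $\cM$, and for the lower bound we use only elements $UT$ with $U$ unitary and $1-\eta\le T\le1+\eta$. We may therefore work in $\cM$ throughout. For the comparison theory of projections we refer to~\cite[Ch.~6]{KR}.

\subsection{Trace inequalities}
Let $\tau$ be a faithful normal finite trace and $\|X\|_p=\tau(|X|^p)^{1/p}$. Besides H\"older's inequality we use, for $A,B\ge0$,
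\begin{alignat}{2}
\tau((B^{1/2}AB^{1/2})^r)&\le\tau(A^rB^r)&\qquad&(r\ge1),\label{eq:alt}\\
\tau((A+B)^r)&\le\tau(A^r)+\tau(B^r)&&(0<r\le1).\label{eq:rot}
\end{alignat}
These are the inequalities of Araki--Lieb--Thirring~\cite{Kos} and of Rotfel'd (see \cite[Lemma~5.39]{ANN}). Kantorovich's inequality says that $\omega(\rho)\omega(\rho^{-1})\le G^2\omega(1)^2$ for a positive functional $\omega$ and $1\le\rho\le\kappa$.

For $E$ positive and invertible, the Lyapunov equation $EZ+ZE=2\sigma$ has the unique solution $Z=2\int_0^\infty e^{-tE}\sigma e^{-tE}\,dt$. Thus $Z$ is self-adjoint, positive, or positive invertible whenever $\sigma$ is.

\begin{lemma}[Inertia]\label{lem:inertia}
If $H_1,H_2$ are self-adjoint and $H_1\le R^*H_2R$, then $\tau(\one_{(0,\infty)}(H_1))\le\tau(\one_{(0,\infty)}(H_2))$.
\end{lemma}
\begin{proof}
Call the two projections $E_1,E_2$. For $0\ne\xi\in E_1\cH$ we have $\langle H_2R\xi,R\xi\rangle>0$, so $E_2R\xi\ne0$. The polar decomposition of $E_2RE_1$ gives $E_1\precsim E_2$.
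\end{proof}

\subsection{Central condition number and transfer}\label{ssec:transfer}
For $\rho$ positive and invertible, let $\lceil\rho\rceil$ be the least central element above $\rho$ and $\lfloor\rho\rfloor$ the greatest one below it. Put $\kappa_\cZ(\rho)=\|\lceil\rho\rceil\lfloor\rho\rfloor^{-1}\|$ and $\NC(\rho)=(\kappa_\cZ-1)/(\kappa_\cZ+1)$. We quote two facts about $\varphi=\tau(\rho\,\cdot\,)$.

First, $\kappa_\cZ(\rho)$ is the least $k$ with $\varphi(xx^*)\le k\varphi(x^*x)$ for all $x$ \cite[Theorem~5.7]{ANN}.

Second, consider a homogeneous inequality between values of $\varphi$ on expressions formed from positive variables by sums, products, moduli and positive powers. Its best constant is at least that of the density $\diag(\kappa_\cZ(\rho),1)$ on $M_2$. In a II$_1$ factor it is at least that of $\diag(\lambda_1,\dots,\lambda_n)$ on $M_n$, for any $\lambda_i$ in the spectrum of $\rho$. This is the transfer theorem \cite[Theorem~4.15(a)]{ANN}.

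\section{Pairings and the contrast distribution}\label{sec:nu}

\subsection{Pairings}
A \emph{pairing} is a finite family $w=(w_j)$ of partial isometries such that the projections $e_j=w_jw_j^*$ and $e_j'=w_j^*w_j$ are all mutually orthogonal. Put $g=1-\sum_j(e_j+e_j')$ and, for a normal positive functional $\varphi$,
\[
h_{\varphi,w}(s)=\sum_j\bigl((1-s)\varphi(e_j)-(1+s)\varphi(e_j')\bigr)_+ .
\]
Taking a partial sum of the $w_j$ for $x$ in \eqref{eq:h} gives $h_{\varphi,w}\le h_\varphi$. Both functions are $2$-Lipschitz in $\varphi$. The function $h_\varphi$ is additive over central summands, and $h_{\varphi,w}$ is additive when pairings of the summands are combined.

\begin{lemma}[Nested densities]\label{lem:nested}
Let $\varphi=\tau(\rho\,\cdot\,)$ with
\begin{equation}\label{eq:nested}
\rho=\sum_{j=1}^m(a_je_j+b_je_j')+a_{m+1}g,\qquad a_1\ge\dots\ge a_{m+1}=b_{m+1}\ge\dots\ge b_1\ge0 .
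\end{equation}
Then $h_\varphi=h_{\varphi,w}$.
\end{lemma}
\begin{proof}
Both sides vanish at $s=1$. For $s<1$ put $k=(1+s)/(1-s)$. The indices with $a_j>kb_j$ form an initial segment $1,\dots,J$ with $0\le J\le m$. Let $\lambda=\max(a_{J+1},kb_J)$, where $b_0=0$. Then $kb_j\le\lambda\le a_j$ for $j\le J$, and $a_j\le\lambda\le kb_j$ for $j>J$. For a contraction $x$, since $\tau(xx^*)=\tau(x^*x)$,
\begin{align*}
\varphi(xx^*)-k\varphi(x^*x)&=\tau((\rho-\lambda)xx^*)+\tau((\lambda-k\rho)x^*x)\\
&\le\tau((\rho-\lambda)_+)+\tau((\lambda-k\rho)_+)=\sum_{j\le J}(a_j-kb_j)\tau(e_j).
\end{align*}
Multiplying by $1-s$ gives $h_\varphi(s)\le h_{\varphi,w}(s)$.
\end{proof}

\begin{lemma}\label{lem:pairing}
For every $\varepsilon>0$ there is a pairing $w$ with $h_{\varphi,w}\ge h_\varphi-\varepsilon$ on $[0,1]$.
\end{lemma}
\begin{proof}
By additivity we may treat the properly infinite and the finite summand of $\cM$ separately.

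\emph{Properly infinite case.} There are infinitely many orthogonal projections equivalent to $1$. One of them, $e'$, has $\varphi(e')<\varepsilon/2$, and $1-e'\sim1\sim e'$. The resulting pairing with one element has $h_{\varphi,w}(s)\ge(1-s)\varphi(1)-\varepsilon$, while $h_\varphi(s)\le(1-s)\varphi(1)$.

\emph{Finite case.} The composition $\tau$ of $\varphi$ with the centre-valued trace is a faithful normal finite trace. By the Lipschitz property we may replace the density of $\varphi$ by an $L^1$-close positive element $\rho$ with finite spectrum. By Lemma~\ref{lem:nested} it suffices to split $\cM$ into finitely many central summands on each of which $\rho$ has the form \eqref{eq:nested}.

We use induction on the number of spectral values, the scalar case being trivial. Let $E,E'$ be the spectral projections for the largest and the smallest value. After one central splitting, $E\precsim E'$ or $E'\precsim E$. So there is $w_1$ with $e_1\le E$ and $e_1'\le E'$, and with equality in one of the two. In the corner defined by $1-e_1-e_1'$ the density has fewer spectral values, all lying between the two extreme ones. The induction hypothesis applies there, and central projections of the corner are restrictions of central projections of $\cM$.
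\end{proof}

\subsection{The measure}
Let $\varphi$ be a state. Replacing some $w_j$ by $w_j^*$ does not decrease $h_{\varphi,w}$, so from now on we assume $r_j=\varphi(e_j)\ge r_j'=\varphi(e_j')$. Put $t_j=(r_j-r_j')/(r_j+r_j')$, with $t_j=0$ if $r_j=0$, and
\[
\nu_w=\sum_j(r_j+r_j')\,\ee_{t_j}+\varphi(g)\,\ee_0,\qquad\text{so that}\qquad h_{\varphi,w}(s)=\int(t-s)_+\,d\nu_w(t).
\]

\begin{proposition}\label{prop:nu}
There is a unique probability measure $\nu_\varphi$ on $[0,1]$ with $h_\varphi(s)=\int(t-s)_+\,d\nu_\varphi(t)$, and it is a weak limit of measures $\nu_w$. On $M_n$ it is given by \eqref{eq:numat}. The number $\kappa_\varphi$ is the least $k\in[1,\infty]$ with $\varphi(xx^*)\le k\varphi(x^*x)$ for all $x$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:pairing} with $\varepsilon\to0$ and pass to a weakly convergent subsequence of the $\nu_w$. Uniqueness holds because $-\nu_\varphi((s,1])$ is the right derivative of $h_\varphi$ at $s$. Formula \eqref{eq:numat} follows from Lemma~\ref{lem:nested}. Finally, $\delta_\varphi$ is the least zero of $h_\varphi$.
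\end{proof}

\begin{proposition}\label{prop:finite}
If $\kappa=\kappa_\varphi<\infty$, then $\cM$ has a faithful normal finite trace $\tau$ such that $\varphi=\tau(\rho\,\cdot\,)$ with $1\le\rho\le\kappa$ and $\kappa_\cZ(\rho)=\kappa$.
\end{proposition}
\begin{proof}
By the proof of Lemma~\ref{lem:pairing}, a properly infinite summand would give $h_\varphi>0$ on $[0,1)$. So $\cM$ is finite. Let $\tau_0$ be the composition of $\varphi$ with the centre-valued trace. For unitary $U$ we have $\kappa^{-1}\varphi\le\varphi(U\cdot U^*)\le\kappa\varphi$, hence $\kappa^{-1}\varphi\le\tau_0\le\kappa\varphi$ by Dixmier's approximation theorem. The density $\rho_0$ of $\varphi$ with respect to $\tau_0$ is therefore bounded and invertible, and $\kappa_\cZ(\rho_0)=\kappa$ by Section~\ref{ssec:transfer}. Take $\tau=\tau_0(\lfloor\rho_0\rfloor\,\cdot\,)$ and $\rho=\lfloor\rho_0\rfloor^{-1}\rho_0$.
\end{proof}

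\section{Gardner's inequality with two contrasts}\label{sec:gardner}

Fix $0<\eta\le1$ and $0\le v\le\eta$, and put
\[
t_0=\frac{\sqrt{v(2\eta-v)}}\eta\in[0,1],\qquad f(t)=-v(1-\eta)+\frac{\eta^2}2\,(t^2-t_0^2)_+ .
\]
Note that $\eta t_0\ge v$, and that \eqref{eq:main} reads $\int f\,d\nu_\varphi\le0$.

\begin{theorem}[Items 1 and 2]\label{thm:gardner}
For every state $\varphi$,
\[
\sup_{X\in\cX_\eta}\bigl\{(1-v)|\varphi(X)|-\varphi(|X|)\bigr\}
=\frac12\sup_{X,Y\in\cX_\eta}\bigl\{(1-v)\varphi(|X+Y|)-\varphi(|X|)-\varphi(|Y|)\bigr\}=\int f\,d\nu_\varphi .
\]
\end{theorem}

We begin with dimension two. A \emph{symmetry} is a self-adjoint unitary, possibly $\pm1$.

\begin{lemma}\label{lem:two}
Let $\rho=\frac12\diag(1+t,1-t)$ with $0\le t\le1$. The maximum of $(1-v)\re\Tr(\rho UT)-\Tr(\rho T)$ over contractions $U$ and $T=1+\eta S$, with $S$ a symmetry in $M_2$, is $f(t)$. It is attained with $U$ unitary.
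\end{lemma}
\begin{proof}
The maximum over $U$ is $(1-v)\|T\rho\|_1-\Tr(\rho T)$, and it is attained at a unitary. For $S=\pm1$ this is $-v(1\pm\eta)$, and the larger of these values is $f(0)$. Otherwise $S$ has the diagonal $(\cos\alpha,-\cos\alpha)$. With $x=\|T\rho\|_1$,
\[
\Tr(\rho T)=1+\eta t\cos\alpha,\qquad x^2=\Tr(T^2\rho^2)+2\det T\det\rho=1+\eta^2t^2+2\eta t\cos\alpha .
\]
So $x$ ranges over $[1-\eta t,1+\eta t]$, and
\[
(1-v)x-\Tr(\rho T)=f(0)+\frac{\eta^2}2(t^2-t_0^2)-\frac12(x-1+v)^2\le f(t).
\]
If $t\ge t_0$, then $\eta t\ge v$, so the value $x=1-v$ occurs and gives equality. If $t\le t_0$, then $f(t)=f(0)$ is attained at $S=-1$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Let $U\in\cM$ be a contraction, let $1-\eta\le T\le1+\eta$, and put $M=(1-v)\re(UT)-T$. Then $\varphi(M)\le\int f\,d\nu_\varphi$.
\end{proposition}
\begin{proof}
The element $M$ is linear in $T$. By the spectral theorem, $T$ is a norm limit of convex combinations of elements $1+\eta S$ with symmetries $S\in\cM$. So we may assume $T=1+\eta S$.

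\emph{Step 1: planes.} For a unit vector $\xi$, the space $L_\xi=\operatorname{span}\{\xi,S\xi\}$ is invariant under $T$. Hence the compression of $UT$ to $L_\xi$ is a contraction times $T|_{L_\xi}$. If $\dim L_\xi=1$, this gives $\langle M\xi,\xi\rangle\le f(0)$. If $L_\xi$ has an orthonormal basis $\xi,\xi'$, Lemma~\ref{lem:two} gives
\begin{equation}\label{eq:plane}
\frac{1+t}2\langle M\xi,\xi\rangle+\frac{1-t}2\langle M\xi',\xi'\rangle\le f(t)\qquad(0\le t\le1).
\end{equation}
Taking $t=1$ we see that $M\le f(1)$.

\emph{Step 2: levels.} For $0\le b\le1$ put $s_b=\max(t_0,b)$ and
\[
\mu_\pm(b)=f(0)+\eta^2\int_0^b(\pm1-s_a)\,da .
\]
The function $\mu_+$ is nondecreasing, $\mu_-$ is decreasing, and both start at $f(0)$. Direct integration gives
\begin{equation}\label{eq:layer}
f(t)=f(0)+\eta^2\int_0^1(t-s_a)_+\,da\qquad(0\le t\le1),
\end{equation}
and therefore
\begin{equation}\label{eq:tangent}
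\frac{1+s_b}2\,\mu_+(b)+\frac{1-s_b}2\,\mu_-(b)=f(0)+\eta^2\int_0^b(s_b-s_a)\,da=f(s_b).
\end{equation}
In particular $\mu_+(1)=f(1)$.

\emph{Step 3: comparison.} Let $E_b=\one_{(\mu_+(b),\infty)}(M)$ and $F_b=\one_{(-\infty,\mu_-(b))}(M)$. We claim that
\begin{equation}\label{eq:compare}
E_b\precsim F_b .
\end{equation}
Suppose that a unit vector $\xi\in E_b\cH$ has $S\xi\in(1-F_b)\cH$. Since $\langle M\xi,\xi\rangle>\mu_+(b)\ge f(0)$, the space $L_\xi$ is a plane. It lies in $(1-F_b)\cH$, because $E_b\le1-F_b$. Hence $\langle M\xi',\xi'\rangle\ge\mu_-(b)$, and \eqref{eq:tangent} contradicts \eqref{eq:plane} at $t=s_b$. Thus $SE_bS\wedge(1-F_b)=0$, and Kaplansky's formula gives $E_b\sim SE_bS\precsim F_b$.

Using in \eqref{eq:h} a partial isometry $x$ with $xx^*=E_b$ and $x^*x\le F_b$, we obtain
\[
(1-s_b)\varphi(E_b)-(1+s_b)\varphi(F_b)\le h_\varphi(s_b).
\]

\emph{Step 4: integration.} For real $m\le\mu_+(1)$,
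\[
f(0)+\eta^2\int_0^1\bigl[(1-s_b)\one_{\{m>\mu_+(b)\}}-(1+s_b)\one_{\{m<\mu_-(b)\}}\bigr]\,db=\max(m,\mu_-(1))\ge m .
\]
Integrate against the spectral distribution of $M$ in the state $\varphi$. By Step~3, Proposition~\ref{prop:nu} and \eqref{eq:layer},
\[
\varphi(M)\le f(0)+\eta^2\int_0^1h_\varphi(s_b)\,db=\int f\,d\nu_\varphi .\qedhere
\]
\end{proof}

\subsection{The exact constant}

\begin{proof}[Proof of Theorem~\ref{thm:gardner}]
\emph{Upper bounds.} For the first supremum apply Proposition~\ref{prop:upper} with $T=|X|$, absorbing the phase of $\varphi(X)$ into $U$. For the second, write $|X+Y|=\re(V^*X)+\re(V^*Y)$ with a partial isometry $V$. Here $V^*X$ and $V^*Y$ are contractions times $|X|$ and $|Y|$, so the proposition applies to both terms.

\emph{Lower bounds.} Let $w$ be a pairing, and let $\iota_j\colon M_2\to\cM$ be the $*$-homomorphism that sends the matrix unit $e_{12}$ to $w_j$. Let $(U_j,T_j)$ be a maximiser in Lemma~\ref{lem:two} for $t=t_j$, with $U_j$ unitary. Put
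\[
X=\sum_j\iota_j(U_jT_j)+(1-\eta)g,\qquad J=1-2\sum_je_j',\qquad Y=JXJ .
\]
Both $X$ and $Y$ lie in $\cX_\eta$ and have unitary polar factors. The state $\frac12(\varphi+\varphi(J\cdot J))$ has the density $\diag(r_j,r_j')$ on $\iota_j(M_2)$. Therefore
\[
(1-v)\re\varphi(X+Y)-\varphi(|X|)-\varphi(|Y|)=2\sum_j(r_j+r_j')f(t_j)+2\varphi(g)f(0)=2\int f\,d\nu_w .
\]
One of $X,Y$ thus shows that the first supremum is at least $\int f\,d\nu_w$. The element $X+Y$ is a linear combination of the $e_j$, the $e_j'$ and $g$, so $|X+Y|\ge\re(X+Y)$. Hence the second supremum is at least $2\int f\,d\nu_w$. Now let $\nu_w\to\nu_\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Both constants are at least $1$, as $X=Y=1$ shows. By Theorem~\ref{thm:gardner}, for $v\in[0,\eta]$ with $v<1$ either inequality holds with $c=1/(1-v)$ exactly when \eqref{eq:main} holds. The set of such $v$ is closed in $[0,\eta]\cap[0,1)$, and $v=\eta$ always satisfies \eqref{eq:main}. This proves the formula.

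Let $v_*=1-\sqrt{1-\delta^2\eta^2}\le\eta$. Then $\eta^2\delta^2-2\eta v_*+v_*^2=2v_*(1-\eta)$. So \eqref{eq:main} holds at $v_*$, which gives \eqref{eq:old}. If $\eta=1$ or $\nu_\varphi=\ee_\delta$, then \eqref{eq:main} is equivalent to $\eta^2\delta^2-2v+v^2\le0$, that is, to $v\ge v_*$. In all other cases $v_*(1-\eta)>0$ and $\nu_\varphi([0,\delta))>0$. Then \eqref{eq:main} is strict at $v_*$, and by continuity it holds for some smaller $v$.
\end{proof}

The next corollary answers the question on Theorem~A in \cite[Sect.~11.2, (9)]{ANN}.

\begin{corollary}
Let $\varphi$ be a state on any von Neumann algebra, and let $|X|$ be invertible. Then
\[
|\varphi(X)|\le\bigl(1-\delta_\varphi^2\NC(|X|)^2\bigr)^{-1/2}\varphi(|X|).
\]
\end{corollary}
\begin{proof}
Let $\NC(|X|)\le\eta<1$, $\eta>0$. A positive multiple $z$ of $\lfloor|X|\rfloor^{-1}$ gives $zX\in\cX_\eta$. Apply Theorem~A to $zX$ and the state $\varphi(z^{-1}\cdot\,)/\varphi(z^{-1})$. This state has the same $\kappa$ as $\varphi$, by the substitution $x\mapsto z^{-1/2}x$ in Proposition~\ref{prop:nu}. Then let $\eta$ decrease to $\NC(|X|)$.
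\end{proof}

\begin{remark}\label{rem:two}
If $\nu_\varphi=\theta\ee_\delta+(1-\theta)\ee_0$ with $\theta>0$, then \eqref{eq:main} is a quadratic condition, and
\[
\Gamma_\eta(\varphi)=\frac1{1-b+\sqrt{b^2-\delta^2\eta^2}},\qquad b=\eta+\frac{1-\eta}\theta .
\]
For $\rho$ proportional to $\diag(\kappa,1,\dots,1)$ in $M_n$ we have $\theta=(\kappa+1)/(\kappa+n-1)$. For the extremal density in odd dimension of \cite[Theorem~6.1]{ANN} we get $b=1+(1-\delta)(1-\eta)/(n-1)$, which evaluates the maximum appearing there.
\end{remark}

\begin{remark}
For $v=0$, Theorem~\ref{thm:gardner} gives $\sup_{X\in\cX_\eta}\{|\varphi(X)|-\varphi(|X|)\}=\frac12\eta^2\int t^2\,d\nu_\varphi$. This refines the first formula of \cite[Theorem~C]{ANN} from the worst density to each individual state.
\end{remark}

\section{The catalogue of violation constants}\label{sec:cat}

By Proposition~\ref{prop:finite} we may assume that $\varphi=\tau(\rho\,\cdot\,)$ with $1\le\rho\le\kappa=\kappa_\cZ(\rho)$. For $\kappa=1$ the state is tracial and all four constants equal $1$, so let $\kappa>1$. By continuity it is enough to prove the upper bounds for invertible $A$ and $B$.

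\subsection{Young's inequality}
Let $1<p\le2$ and $\beta=2/p$, and define the affine functions
\[
l(t)=1-\beta+\beta t,\qquad m(t)=1+\beta-\beta t .
\]
Since $\beta\ge1$, Bernoulli's inequality gives $l(t)\le t^\beta$. The main point is the following lemma.

\begin{lemma}\label{lem:young}
Let $\sigma$ and $B$ be positive and invertible with $m(\sigma)\ge0$, and let $Z$ solve $B^{-1}Z+ZB^{-1}=2\sigma$. Then $\|m(\sigma)^{1/2}Z\|_q^q\le\tau(\sigma B^q)$.
\end{lemma}
\begin{proof}
The element $Z$ is positive and invertible. Put $Y=(1+\beta)Z^{-1}-\beta B^{-1}$. Then $ZY+YZ=2m(\sigma)$, so $Y\ge0$. For every $s>0$,
\[
4s\,m(\sigma)=(Z+s)Y(Z+s)-(Z-s)Y(Z-s)\le(Z+s)Y(Z+s).
\]
With $W=Zm(\sigma)Z$ and $C=Z(Z+s)/(2\sqrt s)$ this gives
\[
W-s^2\le C\,(Y-s^2C^{-2})\,C .
\]
The function $\beta z^{p+1}+4(z+1)^{-2}$ is convex on $(0,\infty)$, and its tangent at $z=1$ is $(1+\beta)z$. Applying this at $z=Z/s$ and multiplying by $sZ^{-2}$, we get
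\[
(1+\beta)Z^{-1}-s^2C^{-2}\le\beta s^{-p}Z^{p-1}.
\]
Hence, with $N=B^{1/2}Z^{p-1}B^{1/2}$,
\[
W-s^2\le\beta s^{-p}\,CB^{-1/2}(N-s^p)B^{-1/2}C .
\]
Lemma~\ref{lem:inertia} yields $\tau(\one_{(s^2,\infty)}(W))\le\tau(\one_{(s^p,\infty)}(N))$. Integrate against $qs^{q-1}\,ds$. Since $q/p=q-1=1/(p-1)\ge1$, inequality \eqref{eq:alt} applies, and
\[
\tau(W^{q/2})\le\tau(N^{q-1})\le\tau(ZB^{q-1})=\tau(\sigma B^q).
\]
The last equality comes from the equation for $Z$.
\end{proof}

\begin{theorem}[Item 30]
For $1<p\le2$ the best constant in Theorem~B(a) is $\yp(\kappa)$.
\end{theorem}
\begin{proof}
Let $\rho_0=\diag(\kappa,1)$. By \cite[Proposition~5.23]{ANN} the constant is at least $\yp(\kappa)$, and
\[
1<\yp(\kappa)=\max_{\xi,\zeta}\ |\langle\xi,\zeta\rangle|\Bigl(\frac{\langle\rho_0\zeta,\zeta\rangle}{\langle\rho_0\xi,\xi\rangle}\Bigr)^{1/p},
\]
the maximum being over unit vectors of $\mathbb C^2$.

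\emph{Step 1: the extremal pair.} Take maximisers with nonnegative coordinates, and put $\theta=\langle\xi,\zeta\rangle$, $a=\langle\rho_0\xi,\xi\rangle$ and $b=\langle\rho_0\zeta,\zeta\rangle$. The Lagrange equations on the two real unit circles are
\[
\zeta=\theta\,l(\rho_0/a)\,\xi,\qquad\xi=\theta\,m(\rho_0/b)\,\zeta .
\]
A vanishing coordinate would force $\xi=\zeta$ and the value $1$, so all coordinates are positive. Hence, at $t=1$ and $t=\kappa$, the numbers $l(t/a)$ and $m(t/b)$ are positive and have product $\theta^{-2}$. This product is a concave function of $t$. So $L=l(\rho/a)$ and $m(\sigma)$, where $\sigma=\rho/b$, are positive and invertible, and
\begin{equation}\label{eq:lm}
L^{-1}\le\theta^2m(\sigma).
\end{equation}

\emph{Step 2: the variable $A$.} We claim that $\|AL^{1/2}\|_p^p\le\varphi(A^p)/a$. By continuity let $A=\sum_i\alpha_iE_i$ have finite spectrum. In the corner of $E_i$ we have $E_iLE_i=l(E_i\rho E_i/a)$, because $l$ is affine. By \eqref{eq:rot} and $l(t)\le t^{2/p}$,
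\[
\tau\bigl((L^{1/2}A^2L^{1/2})^{p/2}\bigr)\le\sum_i\alpha_i^p\,\tau\bigl((E_iLE_i)^{p/2}\bigr)\le\frac1a\sum_i\alpha_i^p\,\tau(\rho E_i).
\]

\emph{Step 3: conclusion.} Write $|AB|=V^*AB$ with $V$ unitary, and let $Z$ be as in Lemma~\ref{lem:young}. Then
\[
\tau(\sigma|AB|)=\re\tau(|AB|B^{-1}Z)=\re\tau(V^*AZ)\le\|AL^{1/2}\|_p\,\|L^{-1/2}Z\|_q .
\]
By \eqref{eq:lm} and Lemma~\ref{lem:young}, the last factor is at most $\theta\,(\varphi(B^q)/b)^{1/q}$. Multiplying by $b$ we obtain
\[
\varphi(|AB|)\le\theta\,(b/a)^{1/p}\varphi(A^p)^{1/p}\varphi(B^q)^{1/q},
\]
and $\theta\,(b/a)^{1/p}=\yp(\kappa)$.
\end{proof}

\subsection{The Araki--Lieb--Thirring inequality}

\begin{theorem}[Item 7]
$\varphi((B^{1/2}AB^{1/2})^2)\le G^2\varphi(BA^2B)$ for $A,B\ge0$, and the constant is optimal.
\end{theorem}
\begin{proof}
Optimality is \cite[Proposition~5.53]{ANN}. Put $H=B^{1/2}AB^{1/2}$ and $K=\re(\rho H)$. Let $W=W^*$ solve $BW+WB=2B^{1/2}KB^{1/2}$, so that $K=\re(B^{1/2}WB^{-1/2})$. By the Cauchy--Schwarz inequality,
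\begin{equation}\label{eq:altone}
\varphi(H^2)=\tau(KH)=\re\tau(WAB)\le\tau(\rho^{-1}W^2)^{1/2}\varphi(BA^2B)^{1/2}.
\end{equation}
With $X=B^{1/4}WB^{-1/4}$ we have
\[
\tau(W^2)=\tau(X^2)\le\tau(X^*X)=\tau(WK)=\re\tau(\rho WH)\le\varphi(W^2)^{1/2}\varphi(H^2)^{1/2}.
\]
Kantorovich's inequality for the functional $\tau(W\cdot W)$ now gives
\[
\varphi(W^2)\,\tau(\rho^{-1}W^2)\le G^2\tau(W^2)^2\le G^2\varphi(W^2)\varphi(H^2).
\]
So $\tau(\rho^{-1}W^2)\le G^2\varphi(H^2)$. Insert this in \eqref{eq:altone}.
\end{proof}

\subsection{The spectral geometric mean}
If $Y^2$ is the positive solution of $XAX=B$, then $B=Y^2AY^2$ and $A\natural B=YAY$. The constant of item~6 is therefore
\[
c_6=\sup_{A,Y\ge0}\frac{\varphi(YAY)}{\sqrt{\varphi(A)\varphi(Y^2AY^2)}} .
\]
The bound $c_6\ge G$ is \cite[Proposition~5.43]{ANN}.

\begin{theorem}[Item 6]
Let $c=(\sqrt{2\kappa+2}-\sqrt\kappa)^2$. Then $c_6\le c$, with equality for $\rho=\diag(\kappa,1,\dots,1)$ in $M_n$, $n\ge3$, and in II$_1$ factors. On $M_2$, $c_6=G$.
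\end{theorem}
\begin{proof}
\emph{Upper bound.} Let $Y$ be invertible, $C_\pm=\frac12(Y\pm Y^{-1})$ and $R=\rho+1$. Since $\rho\ge1$ and $C_-^2=C_+^2-1$,
\[
\tfrac12(Y^{-1}\rho Y^{-1}+Y\rho Y)=C_+\rho C_++C_-\rho C_-\ge C_+RC_+-1 .
\]
Let $w$ be a unit vector and $s=\langle\rho w,w\rangle$. We have $\langle C_+w,w\rangle\ge1$. Also $R^{-1}\le(\kappa+3-R)/(2\kappa+2)$, because $2\le R\le\kappa+1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sgm}
\langle RC_+w,C_+w\rangle-1\ge\frac1{\langle R^{-1}w,w\rangle}-1\ge\frac{\kappa+s}{\kappa+2-s}\ge\frac sc .
\end{equation}
The last step is the estimate
\[
\frac{s(\kappa+2-s)}{\kappa+s}=3\kappa+2-(\kappa+s)-\frac{\kappa(2\kappa+2)}{\kappa+s}\le3\kappa+2-2\sqrt{\kappa(2\kappa+2)}=c,
\]
with equality at $s_*=\sqrt{\kappa(2\kappa+2)}-\kappa\in(1,\kappa)$. Thus $Y\rho Y\le\frac c2(\rho+Y^2\rho Y^2)$, and so
\[
\varphi(YAY)\le\frac c2\bigl(\varphi(A)+\varphi(Y^2AY^2)\bigr).
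\]
Replace $(A,Y)$ by $(\lambda A,\lambda^{-1/2}Y)$ and minimise over $\lambda>0$.

\emph{Example for $n\ge3$.} Write $\|x\|_\rho^2=\langle\rho x,x\rangle$, and let $e_i$ be the standard basis. Choose a real unit vector $w\in\operatorname{span}\{e_1,e_2\}$ with $\|w\|_\rho^2=s_*$. Put $u=R^{-1}w/\langle R^{-1}w,w\rangle$ and $f_\pm=u-w\pm\|u-w\|e_3$. The vectors $w,f_+,f_-$ are nonzero and orthogonal. Let $Y$ have the eigenvalues $1,\varepsilon^{-1},\varepsilon$ on them and $1$ on their complement. Put $w_\varepsilon=w+\varepsilon(f_++f_-)$, $x=Y^{-1}w_\varepsilon$ and $A=xx^*$.

As $\varepsilon\to0$ we have $Y^{\pm1}w_\varepsilon\to w+f_\pm$. Hence $\varphi(YAY)\to s_*$, while $\varphi(A)$ and $\varphi(Y^2AY^2)$ both tend to
\[
\|u\|_\rho^2+\|u-w\|^2=\langle Ru,u\rangle-1=\frac1{\langle R^{-1}w,w\rangle}-1=\frac{s_*}c .
\]
Here the last two inequalities of \eqref{eq:sgm} are equalities, because $R$ has only the eigenvalues $2$ and $\kappa+1$. So $c_6=c$. The transfer theorem carries the example to II$_1$ factors.

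\emph{Dimension two.} By the spectral decomposition of $A$ and the Cauchy--Schwarz inequality, it suffices to show that $\|Yx\|_\rho^2\le G\|x\|_\rho\|Y^2x\|_\rho$ for $x\ne0$. We may assume that $\det Y=1$, so that $y=x+Y^2x$ equals $(\Tr Y)Yx$, and that $\|y\|=1$. Write $x=\alpha y+z$ and $Y^2x=(1-\alpha)y-z$ with $z\perp y$. Here $\alpha=\langle x,y\rangle$ and $1-\alpha=\langle Y^2x,y\rangle$ are positive. Then
\[
\|Yx\|_\rho^2=\langle x,Y^2x\rangle\,\|y\|_\rho^2\le\alpha(1-\alpha)\|y\|_\rho^2 .
\]
By Kantorovich's inequality, $\alpha\le\|x\|_\rho\langle\rho^{-1}y,y\rangle^{1/2}\le G\|x\|_\rho/\|y\|_\rho$. Thus
\[
\alpha\|y\|_\rho\le G\|x\|_\rho,\qquad\text{and likewise}\qquad(1-\alpha)\|y\|_\rho\le G\|Y^2x\|_\rho .
\]
The first of these holds without the factor $G$ if $\re\langle\rho y,z\rangle\ge0$, and the second if $\re\langle\rho y,z\rangle\le0$. Multiplying the two gives the claim.
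\end{proof}

\subsection{Weighted monotonicity}

\begin{theorem}[Item 25]
Let $\gamma=\dfrac{\delta^4}{16(2-\delta)^2(1-\delta)}$. Then $(1-\gamma^2)\varphi(A^4)\le\varphi(AB^2A)$ for $0\le A\le B$.
\end{theorem}
\begin{proof}
Rescale $\tau$ so that $\rho=1+\delta S$ with $S=S^*$ and $\|S\|\le1$. Put $C=B-A$, $D=ACA\ge0$ and $P=\re(\rho A)$. Then
\begin{equation}\label{eq:expand}
\varphi(AB^2A)=\varphi(A^4)+2\tau(PD)+\varphi(AC^2A).
\end{equation}
Let $\lambda>0$ and $Q=A(A+\lambda)^{-1}+\frac\delta2S$. Expanding $Q(A+\lambda)Q\ge0$ and using $S^2\le1$, we get
\[
-P\le\frac{\delta^2}4(SAS+\lambda)-(A^{-1}+\lambda^{-1})^{-1}.
\]
Let $\omega$ be a state and $h=\omega(A^{-2})^{-1/2}$. By Jensen's inequality, $\omega((A^{-1}+\lambda^{-1})^{-1})\ge(h^{-1}+\lambda^{-1})^{-1}$. The choice $\lambda=h(2-\delta)/\delta$ gives
\begin{equation}\label{eq:state}
-\omega(P)\le\frac{\delta^2\omega(SAS)-(2-\delta)^2h}4\le\frac{\delta^4}{16(2-\delta)^2}\,\omega(SAS)^2\,\omega(A^{-2})^{1/2},
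\end{equation}
the second step by the arithmetic--geometric mean inequality.

By continuity we may assume that $D=\sum_jd_jE_j$ has finite spectrum. Apply \eqref{eq:state} to the states $\omega_j=\tau(E_j\,\cdot\,)/\tau(E_j)$, multiply by $d_j\tau(E_j)$ and sum. We have
\[
\sum_j\tau(E_j)\omega_j(SAS)^4\le\tau((SAS)^4)\le\tau(A^4),\qquad
\sum_jd_j^2\tau(E_j)\omega_j(A^{-2})=\|A^{-1}D\|_2^2=\tau(AC^2A).
\]
The Cauchy--Schwarz inequality and $\tau\le\varphi/(1-\delta)$ therefore give
\[
-\tau(PD)\le\gamma\,\varphi(A^4)^{1/2}\varphi(AC^2A)^{1/2}.
\]
Insert this in \eqref{eq:expand} and complete the square.
\end{proof}

For $\gamma<1$ the constant is thus at most $(1-\gamma^2)^{-1}=1+\frac{\delta^8}{4096}(1+O(\delta))$. On $M_2$ it is at least $1+\frac{\delta^8}{4096}(1+O(\delta^2))$ by \cite[Proposition~5.31]{ANN}, and the transfer theorem extends this lower bound to $\cM$. This completes the proof of Theorem~B.

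\subsection{Two matrix envelopes}
The two remaining assertions of \cite[Conjecture~11.1]{ANN} need only standard arguments. The examples showing sharpness are in \cite[Propositions~5.17 and~5.22]{ANN}.

\begin{proposition}[Items 8 and 9]\label{prop:rest}
Let $\varphi=\Tr(\rho\,\cdot\,)$ on $M_n$, with $\rho>0$ of contrast $\delta$.
\begin{enumerate}
\item If $|A|$ and $|B|$ have contrast at most $\eta$, then
\[
\varphi(|AB^*|)\le\frac{1+\eta^2+2\delta\eta}{1+\eta^2-2\delta\eta}\cdot\frac{\varphi(|A|^2)+\varphi(|B|^2)}2 .
\]
\item For projections $P,Q$ and $s=\sin(\frac12\arcsin\delta)$,
\[
\varphi(PQ+QP)-2\varphi(QPQ)\le\frac s{1+s}\bigl(\varphi(P)+\varphi(Q)\bigr).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $r_i,a_i,b_i$ be the singular values of $\rho,A,B$ in decreasing order, and put $x_i=\frac12(a_i^2+b_i^2)$. The singular values of $AB^*$ are weakly majorised by $(a_ib_i)$, so $\varphi(|AB^*|)\le\sum r_ix_i$. Also $\frac12\varphi(|A|^2+|B|^2)\ge\sum r_{n+1-i}x_i$. In both sums group the indices $i$ and $n+1-i$. Each group has the quotient $(1+tt')/(1-tt')$, where $t\le\delta$ is the contrast of $(r_i,r_{n+1-i})$ and $t'\le2\eta/(1+\eta^2)$ is that of $(x_i,x_{n+1-i})$.

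(b) Split $\mathbb C^n$ into orthogonal subspaces of dimension one or two that are invariant under $P$ and $Q$. Both sides are additive over them, and the compressions of $\rho$ have contrast at most $\delta$. The left side vanishes in dimension one. In dimension two the bound is \cite[Proposition~5.17]{ANN}, and it increases with $\delta$.
\end{proof}

\section{Conclusions and open problems}\label{sec:open}

For a free operator, the failure of Gardner's inequality depends only on the top of the support of $\nu_\varphi$. Once the contrast of the operator is restricted, the distribution of mass in $\nu_\varphi$ matters as well, and nothing else about the state or the algebra does. We have not resolved the following questions.

\begin{enumerate}[label=(\arabic*)]
\item \emph{Two full spectra.} Prescribe all eigenvalues of $\rho$ and of $T=|X|$ in $M_n$. Is $(1-v)\|T\rho\|_1-\Tr(T\rho)$ largest on direct sums of $2\times2$ blocks that pair the $i$-th largest with the $i$-th smallest eigenvalue of both matrices? Our proof of \eqref{eq:compare} requires $T$ to have only two spectral values.
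\item \emph{Weighted monotonicity.} Is the $2\times2$ construction of \cite[Proposition~5.31]{ANN} extremal for every $\delta$, and not only to leading order?
\item \emph{Young's inequality for $p>2$.} The constant then exceeds $\yp(\kappa)$ \cite[Proposition~5.23(d)]{ANN}, and its value is unknown.
\item \emph{Weights.} Proposition~\ref{prop:finite} reduces states with $\kappa_\varphi<\infty$ to finite algebras. We have not treated unbounded weights.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{ANN} S. A. Abed, I. Nikolaeva and A. Novikov, \emph{How characterisations of traces and central elements fail: sharp violation constants via Michelson contrast and noncentrality}, arXiv:2610.34388 (2026).
\bibitem{Bik} A. M. Bikchentaev, \emph{The Peierls--Bogoliubov inequality in $C^*$-algebras and characterization of tracial functionals}, Lobachevskii J. Math. 32 (2011), 175--179.
\bibitem{BDLM} A. Bikchentaev, T. H. Dinh, A. V. Le and M. S. Moslehian, \emph{Spectral geometric mean and trace characterizations}, arXiv:2605.18888 (2026).
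\bibitem{BT} A. M. Bikchentaev and O. E. Tikhonov, \emph{Characterization of the trace by Young's inequality}, J. Inequal. Pure Appl. Math. 6 (2005), Art.~49.
\bibitem{BW} P. Bloomfield and G. S. Watson, \emph{The inefficiency of least squares}, Biometrika 62 (1975), 121--128.
\bibitem{Bou} J.-C. Bourin, \emph{Matrix versions of some classical inequalities}, Linear Algebra Appl. 416 (2006), 890--907.
\bibitem{FFB} L. J. Fiderer, J. M. E. Fra\"isse and D. Braun, \emph{Maximal quantum Fisher information for mixed states}, Phys. Rev. Lett. 123 (2019), 250502.
\bibitem{Gar} L. T. Gardner, \emph{An inequality characterizes the trace}, Canad. J. Math. 31 (1979), 1322--1328.
\bibitem{HT} Dinh Trung Hoa and O. E. Tikhonov, \emph{Weighted monotonicity inequalities for traces on operator algebras}, Math. Notes 88 (2010), 177--182.
\bibitem{KR} R. V. Kadison and J. R. Ringrose, \emph{Fundamentals of the Theory of Operator Algebras II}, Academic Press, 1986.
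\bibitem{Kos} H. Kosaki, \emph{An inequality of Araki--Lieb--Thirring (von Neumann algebra case)}, Proc. Amer. Math. Soc. 114 (1992), 477--481.
\bibitem{MSZ} P. Massey, D. Stojanoff and S. Zarate, \emph{The spectral spread of Hermitian matrices}, arXiv:2012.08471 (2020).
\bibitem{NN} A. Novikov and I. Nikolaeva, \emph{Michelson and logarithmic operator contrasts: spectral geometry, tracial extensions, and random products}, arXiv:2611.21667 (2026).
\bibitem{STS} A. I. Stolyarov, O. E. Tikhonov and A. N. Sherstnev, \emph{Characterization of normal traces on von Neumann algebras by inequalities for the modulus}, Math. Notes 72 (2002), 411--416.
\end{thebibliography}

\end{document}
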